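\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Hmu{{\mathcal M_\mu}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Normalized solutions beyond the Sobolev exponent\\ in nonlinear Schr\"odinger equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of prescribed mass for stationary nonlinear Schr\"odinger equations on bounded domains. There is no upper bound on the power or on the mass, and no assumption on the symmetry or topology of the domain. First, for every $p>2$, every mass and a generic coefficient $a$, the equation $\Delta u+a(x)|u|^{p-2}u=\lambda u$ has infinitely many bounded solutions of that mass. Second, take any bounded open set and any odd nonlinearity of polynomial growth. After almost every small focusing perturbation of lower order, there are asymptotically at least as many solutions as Dirichlet eigenvalues. Both results come from an $L^\infty$ estimate for minimax critical points, in which a bound on the genus of sets of concentrated functions replaces the Sobolev inequality. The pure power with constant coefficient is not settled.
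\end{abstract}

\noindent{\small AMS Subject Classification: 35Q55, 35J20, 35B33, 58E05.}

\noindent{\small Keywords: nonlinear Schr\"odinger, normalized solutions, Sobolev supercritical growth, genus, Weyl law}

\section{Introduction and main results}

We look for \emph{normalized} solutions of the stationary nonlinear Schr\"odinger equation, that is, for pairs $(u,\lambda)$ such that
\begin{equation}\label{nls}
\Delta u+f(x,u)=\lambda u\quad\text{in }\Omega,\qquad u\in\Hmu:=\Big\{v\in H^1_0(\Omega):\ \tfrac12\|v\|_2^2=\mu\Big\}.
\end{equation}
The set $\Omega\subset\R^N$ is nonempty, open and bounded, the mass $\mu>0$ is given, and the frequency $\lambda\in\R$ is unknown. The model nonlinearity is $|s|^{p-2}s$. We only require $p>2$, and the range we have in mind is
\[
N\ge3,\qquad p>2^*=\frac{2N}{N-2}.
\]

For $p<2^*$ the model equation can be attacked through the energy
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p
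\]
on $\Hmu$, or through the action $E(u)+\frac\lambda2\|u\|_2^2$ on its Nehari manifold. Dovetta, Serra and Tilli \cite{DST} proved that the corresponding infima $\mathcal E(\mu)$ and $\mathcal J(\lambda)$ satisfy the Legendre duality $-\mathcal E=\mathcal J^*$, and that energy ground states are action ground states. When $p>2+4/N$ one has $\mathcal E(\mu)=-\infty$. Action ground states then still solve \eqref{nls}, but only for a bounded interval of masses \cite{DDGS}.

Which masses can be reached has been a central question since the work of Noris, Tavares and Verzini on the ball \cite{NTV}. For $2+4/N\le p<2^*$, Pierotti and Verzini \cite{PV} showed that a bound on the Morse index forces a bound on the mass. They reached all masses on rectangles and, for some powers, on balls. Large masses have since been obtained on compact metric graphs by Galant and Weth \cite{GW} and on the ball by Soave \cite{So}. We refer to \cite{SZ} for sign-changing solutions of large energy, to \cite{CLY,PVY} for $p=2^*$ and small masses, and to Wang and Yin \cite{WY} for critical and supercritical equations in a ball.

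Above $2^*$ both ground state problems degenerate, since $\mathcal E(\mu)=-\infty$ and $\mathcal J\equiv0$. Bifurcation from the eigenvalues still gives solutions of small mass. We know of no result that gives large masses for focusing nonlinearities of such growth on a domain without special geometry. We show here that, for typical equations, the Sobolev exponent is no obstruction at all.

\begin{definition}
A \emph{bounded solution of mass $\mu$} is a function $u\in\Hmu\cap L^\infty(\Omega)$ that solves \eqref{nls} weakly for some $\lambda\in\R$, called its frequency.
\end{definition}

The first result concerns pure powers. For $\beta\in[0,1]$ we write $C^\beta(\overline\Omega)$ for the space of continuous ($\beta=0$), H\"older continuous ($0<\beta<1$) or $C^1$ ($\beta=1$) functions. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{theorem}\label{THM:power}
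Let $\Omega$ be connected with smooth boundary, and let $p>2$ and $\mu>0$. Let $\beta\in[0,1]$ satisfy $\beta<4/(p-2)$. Then there is a residual set $\mathcal R\subset C^\beta(\overline\Omega)$ such that, for every $a\in\mathcal R$, the equation
\begin{equation}\label{power}
\Delta u+a(x)|u|^{p-2}u=\lambda u\quad\text{in }\Omega
\end{equation}
has infinitely many bounded solutions of mass $\mu$, with frequencies tending to $-\infty$. Moreover, for every $a\in\mathcal R$ the same conclusion holds for a residual set of masses in $(0,+\infty)$.
\end{theorem}

The second result covers autonomous equations and arbitrary open sets, and it counts the solutions. It needs no sign, monotonicity or Ambrosetti--Rabinowitz condition.

\begin{assumption}\label{assA}
The function $f:\Omega\times\R\to\R$ is measurable in $x$ and odd in $s$. For some $p>2$ and $L>0$,
\[
|f(x,s)-f(x,t)|\le L(1+|s|+|t|)^{p-2}|s-t|\qquad\forall x\in\Omega,\ s,t\in\R .
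\]
\end{assumption}

We perturb $f$ independently on each dyadic range of $|s|$. Fix $\eps\in(0,1]$ and exponents $q,\alpha$ with
\begin{equation}\label{qalpha}
\max\{1,p-2\}<q\le p,\qquad \frac1q<\alpha<\frac1{p-2}.
\end{equation}
Fix also a smooth, odd, nondecreasing function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,+\infty)$. For $\tau=(\tau_j)_{j\ge1}\in[0,1]^\N$ set
\begin{equation}\label{ftau}
f_\tau(x,s):=f(x,s)+\sum_{j\ge1}\tau_jg_j(s),\qquad g_j(s):=\eps\,2^{j(q-1)}\psi(2^{-j}s).
\end{equation}
The perturbation is smooth and vanishes for $|s|\le2$. For $s\ge0$ it lies between $0$ and $C\eps s^{q-1}$, so it is focusing, and of lower order if $q<p$. We equip $[0,1]^\N$ with the product of Lebesgue measures.

Let $\nu_1\le\nu_2\le\dots$ be the Dirichlet eigenvalues of $\Omega$. Weyl's law holds on every bounded open set \cite{Ro}:
\begin{equation}\label{weyl}
n_\Omega(\Lambda):=\#\{k:\nu_k\le\Lambda\}=(c_N|\Omega|+o(1))\,\Lambda^{N/2}\quad\text{as }\Lambda\to+\infty,\qquad c_N>0.
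\end{equation}

\begin{theorem}\label{THM:weyl}
Let $\Omega$ be any bounded open set, let Assumption \ref{assA} and \eqref{qalpha} hold, and let $\mu>0$. For almost every $\tau$, problem \eqref{nls} with nonlinearity $f_\tau$ has infinitely many bounded solutions of mass $\mu$, with frequencies tending to $-\infty$.

More precisely, let $n_\tau(\Lambda)$ be the number of pairs $\pm u$ of such solutions with frequency in $[-\Lambda,0]$ and $\|u\|_\infty\le\Lambda^\alpha$. Then, for almost every $\tau$,
\begin{equation}\label{count}
\liminf_{\Lambda\to+\infty}\frac{n_\tau(\Lambda)}{n_\Omega(\Lambda)}\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
The perturbation does not tame the supercritical growth. Let $f=|s|^{p-2}s$ with $p>2^*$, and let $F_\tau$ be the primitive of $f_\tau$. For small $\eps$ and every $\tau$,
\[
sf_\tau(s)\ge|s|^p>2^*F_\tau(s)\ge\frac{2^*}p|s|^p\qquad\forall s\ne0 .
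\]
Hence the energy is still unbounded below on $\Hmu$. On smooth star-shaped domains, the Pohozaev identity still excludes every nontrivial bounded solution with $\lambda\ge0$.
\end{remark}

\begin{remark}
Both theorems are generic statements, and they do not decide the particular case $a\equiv1$ of \eqref{power}. The mass is arbitrary, but it is fixed before the exceptional set of equations. We do not prove that a typical equation is solvable for all masses at once.
\end{remark}

The idea of the proofs is the following. After $f$ is truncated at height $\Lambda^\alpha$, the energy has about $\Lambda^{N/2}$ minimax levels below $\mu\Lambda$, with mean spacing of order $\Lambda^{1-N/2}$. One must show that the critical points stay below the truncation. For $p>2^*$ energy estimates do not give this, because a peak one wavelength wide carries almost no energy. However, the functions with at most $n$ peaks of height $t$ form a set of genus at most $n$. Any change of the functional on that set therefore moves each level by at most $n$ places in the list. On the other hand, the term of \eqref{ftau} acting at height $t$ changes the energy by about $t^q\Lambda^{-N/2}$ per peak. So, for a typical value of its coefficient, the critical point has only about $n\Lambda t^{-q}$ peaks. If $t^q$ exceeds $\Lambda$ by a power of $\Lambda$, finitely many repetitions at increasing heights leave no peak.

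Several ingredients are borrowed. Reading information on a critical point from the derivative of its level is Struwe's monotonicity trick \cite{St}. Marques, Neves and Song \cite{MNS} combined such derivatives with a Weyl law to prove generic equidistribution of minimal hypersurfaces. Our finite dimensional reduction is a variant of that of Amann and Zehnder \cite{AZ}, the iteration over heights is modelled on De Giorgi's, and the transversality framework is that of \cite{ST}. As far as we know, using the genus of sets of concentrated functions to obtain an $L^\infty$ bound is new.

Section \ref{sec:prel} sets up the reduction. Section \ref{sec:weyl} contains the $L^\infty$ estimate and the proof of Theorem \ref{THM:weyl}. Theorem \ref{THM:power} is proved in Section \ref{sec:power}.

\medskip
\noindent\textbf{Notation.} Functions in $H^1_0(\Omega)$ are real valued and extended by zero, and $\|\cdot\|_r$ is the $L^r$ norm. Constants $C$ never depend on $\Lambda$ or on the parameters $\tau,\sigma$.

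\section{Preliminaries}\label{sec:prel}

The genus $\gamma(X)$ of a symmetric set $X\subset\R^d\setminus\{0\}$ is the least $n$ for which there is an odd continuous map $X\to\R^n\setminus\{0\}$, with $\gamma(\emptyset)=0$. We use the following standard facts about compact symmetric sets \cite[Ch.~II.5]{Stbook}. The genus is subadditive, and it does not decrease under odd continuous maps. It equals $k$ on a sphere of dimension $k-1$. Each such set has a compact symmetric neighbourhood of the same genus. A set of genus $r$ contains at least $r$ antipodal pairs.

Fix $\mu>0$ and $\Lambda\ge1$, and put
\[
A:=100\Lambda,\qquad \ell:=A^{-1/2}.
\]
Consider the cubes $Q$ of the grid of side $\ell$ that meet $\Omega$. Their number $d$ is at most $C\Lambda^{N/2}$. We identify $z=(z_Q)\in\R^d$ with the step function equal to $z_Q$ on $Q$. Let $\Pi$ be the orthogonal projection of $L^2(\R^N)$ onto these step functions, so that the components of $\Pi v$ are the averages $v_Q$. The Poincar\'e inequality on each cube gives
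\begin{equation}\label{poinc}
A\|v\|_2^2\le\|\nabla v\|_2^2+A\|\Pi v\|_2^2\qquad\forall v\in H_0^1(\Omega).
\end{equation}

Fix $B\in(0,\Lambda]$. We call $h:\Omega\times\R\to\R$ \emph{admissible} if it is measurable in $x$, and odd and $B$-Lipschitz in $s$. With $H(x,s)=\int_0^sh(x,t)\,dt$, define the reduced energy
\begin{equation}\label{red}
R[h](z):=\min_{v\in\Hmu}\Big\{\frac12\|\nabla v\|_2^2-\int_\Omega H(x,v)\,dx+\frac A2\|\Pi v-z\|_2^2\Big\},\qquad z\in\R^d .
\end{equation}
The minimum exists because $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$. Write $R_0:=R[0]$. Since $|H(x,s)|\le Bs^2/2$,
\begin{equation}\label{close}
|R[h]-R_0|\le B\mu .
\end{equation}
The function $R_0$ is even, continuous, nonnegative and coercive, and $R_0(0)\ge A\mu$ by \eqref{poinc}. Therefore
\[
U:=\{z\in\R^d:\ R_0(z)<4\Lambda\mu\}
\]
is a bounded symmetric open subset of $\R^d\setminus\{0\}$.

\begin{lemma}\label{lem:red}
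Let $h$ be admissible and $z\in U$.
\begin{itemize}
\item[(i)] The minimizer $v=v[h](z)$ in \eqref{red} is unique. For some $\lambda\in\R$ it solves
\begin{equation}\label{EL}
-\Delta v+\lambda v-h(x,v)+A(\Pi v-z)=0\quad\text{in }\Omega .
\end{equation}
\item[(ii)] $\|v\|_\infty\le C_0\|z\|_\infty$, where $C_0\ge1$ depends only on $N$.
\item[(iii)] Suppose that $h=\bar h+\sum_{i=1}^M\sigma_i\hat h_i$ is admissible for every $\sigma\in[0,1]^M$, and let $\hat H_i$ be the primitive of $\hat h_i$. Then $v\in L^2(\Omega)$ is odd in $z$ and continuous in $(z,\sigma)$. Moreover $R[h]$ is $C^1$ on $U\times[0,1]^M$, with
\[
\partial_{z_Q}R[h]=A\ell^N(z_Q-v_Q),\qquad \partial_{\sigma_i}R[h]=-\int_\Omega\hat H_i(x,v)\,dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of (i).} Any minimizer $v$ solves \eqref{EL}, with $\lambda$ a Lagrange multiplier. By \eqref{close} and $B\le\Lambda$,
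\[
\|\nabla v\|_2^2+A\|\Pi v-z\|_2^2\le12\Lambda\mu .
\]
Testing \eqref{EL} with $v$ gives $|\lambda|\le7\Lambda+\sqrt{6A\Lambda}\le32\Lambda$, so that
\begin{equation}\label{mult}
|\lambda|+B\le A/2 .
\end{equation}
Add $\frac\lambda2\|\cdot\|_2^2$ to the functional in \eqref{red}. By \eqref{poinc} and \eqref{mult} the result is strictly convex on $H_0^1(\Omega)$, so its critical point $v$ is its only minimizer. The added term is constant on $\Hmu$, and uniqueness follows.

\smallskip
\noindent\emph{Step 2: proof of (ii).} Dilate the space variable so that $\ell=A=1$. By \eqref{mult}, equation \eqref{EL} becomes
\begin{equation}\label{lin}
-\Delta v+\Pi v=Vv+z,\qquad|V|\le1/2 .
\end{equation}
Choose $\delta=\delta(N)>0$ with $\delta^2+e^{\delta\sqrt N}-1\le1/4$. Given $x_0\in\R^N$, let $\zeta=e^{-\delta|x-x_0|}$ and $w=\zeta v$. Then
\[
\int\nabla v\cdot\nabla(\zeta^2v)\,dx=\|\nabla w\|_2^2-\delta^2\|w\|_2^2,\qquad|\zeta\,\Pi v-\Pi w|\le(e^{\delta\sqrt N}-1)\,\Pi|w| .
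\]
Testing \eqref{lin} with $\zeta^2v$ and applying \eqref{poinc} to $w$, we find
\[
\tfrac14\|w\|_2^2\le\|z\|_\infty\|\zeta\|_2\|w\|_2 .
\]
Since $x_0$ is arbitrary, the $L^2$ norm of $v$ on any ball of radius $2\sqrt N$ is at most $C(N)\|z\|_\infty$. In particular $\|\Pi v\|_\infty\le C(N)\|z\|_\infty$.

Now let $0\le\varphi\in C_c^\infty(\R^N)$. Test \eqref{lin} with $\varphi v/\sqrt{v^2+\eta^2}\in H_0^1(\Omega)$ and let $\eta\to0$. This shows that
\[
-\Delta|v|\le\tfrac12|v|+C(N)\|z\|_\infty\quad\text{weakly in }\R^N .
\]
The local $L^2$--$L^\infty$ estimate for subsolutions \cite[Theorem 8.17]{GT} yields (ii).

\smallskip
\noindent\emph{Step 3: proof of (iii).} Oddness follows from uniqueness. Along a convergent sequence of parameters $y=(z,\sigma)$ the minimizers are bounded in $H_0^1(\Omega)$, and each weak limit point minimizes the limit problem. Uniqueness then gives continuity in $L^2(\Omega)$. If $I(v,y)$ denotes the functional in \eqref{red}, then
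\[
I(v(y'),y')-I(v(y'),y)\le R[h](y')-R[h](y)\le I(v(y),y')-I(v(y),y).
\]
As $\nabla_yI$ is continuous in $y$ and in $v\in L^2(\Omega)$, the remaining claims follow.
\end{proof}

\section{The $L^\infty$ estimate and proof of Theorem \ref{THM:weyl}}\label{sec:weyl}

Both theorems rest on the next statement, which involves only finitely many of the terms in \eqref{ftau}.

\begin{proposition}\label{prop:main}
Let Assumption \ref{assA} and \eqref{qalpha} hold, and let $\mu>0$. There exist $M\in\N$ and $\kappa,C,\Lambda_0>0$, depending on $f$ only through $L$ and $p$, with the following property. For every $\Lambda\ge\Lambda_0$ there are integers $1\le j_1<\dots<j_M$, independent of $f$, and a Borel function $b:[0,1]^M\to[0,+\infty]$ such that
\begin{equation}\label{bad}
C^{-1}\Lambda^\alpha\le2^{j_i}\le\Lambda^\alpha,\qquad\int_{[0,1]^M}b(\sigma)\,d\sigma\le C\Lambda^{N/2-\kappa}.
\end{equation}
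For every $\sigma\in[0,1]^M$, and for all $k\le n_\Omega(\Lambda)$ with at most $b(\sigma)$ exceptions, problem \eqref{nls} with nonlinearity $f+\sum_i\sigma_ig_{j_i}$ has a solution $(u_k,\lambda_k)$ satisfying
\begin{equation}\label{est}
\|u_k\|_\infty\le\Lambda^\alpha,\qquad|\lambda_k+\nu_k|\le C\Lambda^{\alpha(p-2)} .
\end{equation}
The pairs $\pm u_k$ are distinct.
\end{proposition}

We first build the functional to which minimax theory will be applied. Since $\alpha q>1$, we can fix $M\ge2$ with
\[
\kappa:=\alpha q-1-\frac N{2M}>0 .
\]
Let $\rho\ge4C_0$ be a fixed power of $2$. Let $t_M$ be the largest power of $2$ with $\rho t_M\le\Lambda^\alpha$, and put
\[
t_i=2^{j_i}:=\rho^{\,i-M}t_M\quad(1\le i\le M),\qquad s_i:=d^{\,1-i/M}\quad(0\le i\le M).
\]
The $t_i$ are the heights at which peaks are counted, and $s_i$ is the number of peaks allowed at height $t_i$. Note that $s_0=d$ and $s_M=1$.

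Define $\bar f(x,s):=f(x,\max\{-\Lambda^\alpha,\min\{s,\Lambda^\alpha\}\})$ and
\[
h_m:=\bar f+\sum_{i=1}^m\sigma_ig_{j_i},\qquad1\le m\le M .
\]
These functions are Lipschitz in $s$ with a common constant $B=C\Lambda^{\alpha(p-2)}$. By \eqref{qalpha} we have $B\le\Lambda$ for large $\Lambda$, so they are admissible. We write $R_m:=R[h_m]$ and $v_m:=v[h_m]$.

The function $\Psi(s):=\int_0^s\psi$ is even and convex, vanishes on $[-1,1]$, and satisfies $\Psi(s)\ge1$ for $|s|\ge3$. The primitive of $g_{j_i}$ is $\eps t_i^q\Psi(s/t_i)\ge0$, and hence
\begin{equation}\label{order}
R_1\ge R_2\ge\dots\ge R_M .
\end{equation}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,+\infty)$. Set
\[
S_i(z):=\sum_Q\Psi(z_Q/t_i),\qquad\theta_1:=1,\qquad\theta_{i+1}:=\theta_i\,\chi(S_i/s_i)\quad(1\le i<M),\qquad\theta_{M+1}:=0 .
\]
The weights $\omega_m:=\theta_m-\theta_{m+1}$ are nonnegative, add up to $1$, and do not depend on $\sigma$. Our functional is
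\begin{equation}\label{Phi}
\Phi_\sigma:=\sum_{m=1}^M\omega_mR_m=R_1+\sum_{m=2}^M\theta_m(R_m-R_{m-1})\qquad\text{on }U .
\end{equation}
Thus each perturbation is switched on only where there are few peaks at the previous heights.

By Lemma \ref{lem:red}, $\Phi_\sigma(z)$ is even in $z$ and $C^1$ in $(z,\sigma)$, with
\begin{equation}\label{dsigma}
-\partial_{\sigma_i}\Phi_\sigma=\eps t_i^q\sum_{m\ge i}\omega_m\int_\Omega\Psi(v_m/t_i)\,dx\ge0 .
\end{equation}
By \eqref{close}, $|\Phi_\sigma-R_0|\le B\mu$. Hence, for $c<3\Lambda\mu$, the set $\{\Phi_\sigma\le c\}$ is a closed subset of the compact set $\{R_0\le c+B\mu\}\subset U$. For $k\le K:=n_\Omega(\Lambda)$ define
\[
c_k(\sigma):=\inf\big\{c<3\Lambda\mu:\ \gamma(\{\Phi_\sigma\le c\})\ge k\big\}.
\]

\begin{lemma}\label{lem:lev}
Each $c_k$ is Lipschitz continuous and nonincreasing in every $\sigma_i$. Moreover $|c_k-\mu\nu_k|\le B\mu$, and in particular $-\Lambda\mu\le c_k\le2\Lambda\mu$.
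\end{lemma}

\begin{proof}
The first claim holds because the right-hand side of \eqref{dsigma} is nonnegative and bounded.

If $v\in\Hmu$ is a combination of the first $k$ eigenfunctions, then $R_0(\Pi v)\le\mu\nu_k$. So $\Pi$ is an odd map from a sphere of dimension $k-1$ into $\{\Phi_\sigma\le\mu(\nu_k+B)\}$. This gives the upper bound.

If $\Phi_\sigma(z)\le c<\mu(\nu_k-B)$, then $\frac12\|\nabla v[0](z)\|_2^2<\mu\nu_k$. Hence $v[0](z)$ has a nonzero projection on the first $k-1$ eigenfunctions. This projection is odd and continuous in $z$, so $\gamma(\{\Phi_\sigma\le c\})\le k-1$.
\end{proof}

The next lemma is the topological core of the argument. It shows that the levels react very little to $\sigma_i$, however strong the $i$-th perturbation is.

\begin{lemma}\label{lem:shift}
For every $i=1,\dots,M$,
\[
\int_{[0,1]^M}\sum_{k=1}^K|\partial_{\sigma_i}c_k|\,d\sigma\le6\,s_{i-1}\Lambda\mu .
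\]
\end{lemma}

\begin{proof}
Let $n:=\lfloor2s_{i-1}\rfloor$. Put $Z_1:=\R^d\setminus\{0\}$ and
\[
Z_i:=\{z:\ S_{i-1}(z)\le2s_{i-1},\ \|z\|_\infty\ge4t_{i-1}\}\qquad(i\ge2).
\]

\noindent\emph{Step 1: $\Phi_\sigma$ does not depend on $\sigma_i$ in $U\setminus Z_i$.} We may assume $i\ge2$. If $S_{i-1}(z)>2s_{i-1}$, then $\omega_m(z)=0$ for $m\ge i$. If $\|z\|_\infty<4t_{i-1}$, then Lemma \ref{lem:red}(ii) gives $\|v_m\|_\infty\le4C_0t_{i-1}\le t_i$ for all $m$ and $\sigma$. In both cases \eqref{dsigma} vanishes for every $\sigma$.

\smallskip
\noindent\emph{Step 2: $\gamma(Z_i)\le n$.} This is clear for $i=1$, since $s_0=d$. For $i\ge2$ and $z\in Z_i$ put
\[
y_Q:=\operatorname{sign}(z_Q)\,(|z_Q|-3t_{i-1})_+ .
\]
At least one $y_Q$ is nonzero. At most $n$ are, because each of them contributes at least $1$ to $S_{i-1}(z)$. Choose distinct real numbers $x_Q$. Since Vandermonde matrices are invertible, the odd continuous map
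\[
z\mapsto\sum_Qy_Q\,(1,x_Q,\dots,x_Q^{n-1})\in\R^n
\]
does not vanish on $Z_i$.

\smallskip
\noindent\emph{Step 3: conclusion.} Let $\sigma',\sigma''$ differ only in the $i$-th coordinate, with $\sigma_i'=0$ and $\sigma_i''=1$. By Step 1, $\{\Phi_{\sigma''}\le c\}\subset\{\Phi_{\sigma'}\le c\}\cup Z_i$. By Step 2 and subadditivity, $c_{k-n}(\sigma')\le c_k(\sigma'')$ for $n<k\le K$. If $n<K$, Lemma \ref{lem:lev} then gives
\[
\sum_{k=1}^K\big(c_k(\sigma')-c_k(\sigma'')\big)\le\sum_{k=K-n+1}^Kc_k(\sigma')-\sum_{k=1}^nc_k(\sigma'')\le3n\Lambda\mu .
\]
If $n\ge K$, the bound $3n\Lambda\mu$ follows directly from Lemma \ref{lem:lev}. The left-hand side equals $\int_0^1\sum_k|\partial_{\sigma_i}c_k|\,d\sigma_i$, and we integrate in the remaining variables.
\end{proof}

We now combine the $M$ derivatives. With $w_i:=(\eps t_i^q\ell^Ns_i)^{-1}$, let
\[
P_\sigma(z):=-\sum_{i=1}^Mw_i\,\partial_{\sigma_i}\Phi_\sigma(z),\qquad D_k(\sigma):=-\sum_{i=1}^Mw_i\,\partial_{\sigma_i}c_k(\sigma).
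\]
Every term in these sums, taken with its sign, is nonnegative. The following is a version of the monotonicity trick that keeps track of multiplicities.

\begin{lemma}\label{lem:trick}
Let $c_1,\dots,c_K$ be differentiable at $\sigma\in(0,1)^M$, and let $c_k(\sigma)=\dots=c_{k+r-1}(\sigma)=c$ for some $r\ge1$. Then $D_k(\sigma)=\dots=D_{k+r-1}(\sigma)=:D$, and the set
\[
\mathcal C:=\{z\in U:\ \Phi_\sigma(z)=c,\ \nabla\Phi_\sigma(z)=0,\ P_\sigma(z)\le D\}
\]
has genus at least $r$.
\end{lemma}

\begin{proof}
For $0\le j<r$, the function $c_{k+j}-c_k$ is nonnegative and vanishes at $\sigma$. So its gradient vanishes there, which proves the first claim.

Suppose that $\gamma(\mathcal C)\le r-1$. Choose a symmetric open set $O\supset\mathcal C$ with $\gamma(\overline O)\le r-1$, taking $O=\emptyset$ if $\mathcal C=\emptyset$. There is $\delta\in(0,\Lambda\mu/2)$ such that
\begin{equation}\label{gap}
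P_\sigma+\delta^{-1}|\nabla\Phi_\sigma|^2\ge D+\delta\qquad\text{on }\{|\Phi_\sigma-c|\le\delta\}\setminus O .
\end{equation}
Otherwise, letting $\delta\to0$ and using compactness and $P_\sigma\ge0$, we would find a point of $\mathcal C\setminus O$.

For small $t>0$ let $\sigma(t):=\sigma-t(w_1,\dots,w_M)$. Since $c_{k+r-1}(\sigma(t))=c+tD+o(t)$, the compact set
\[
X_t:=\{\Phi_{\sigma(t)}\le c+t(D+\delta/2)\}\setminus O
\]
has genus at least $k$. For small $t$ it lies in the fixed compact set $\{\Phi_\sigma\le c+\delta\}$, because $\Phi_\sigma\le\Phi_{\sigma(t)}$. Consider the odd continuous map $\eta_t(z):=z-t\delta^{-1}\nabla\Phi_\sigma(z)$. Uniformly on that compact set,
\begin{align*}
\Phi_\sigma(\eta_t(z))&=\Phi_\sigma(z)-t\delta^{-1}|\nabla\Phi_\sigma(z)|^2+o(t)\\
&=\Phi_{\sigma(t)}(z)-t\big(P_\sigma(z)+\delta^{-1}|\nabla\Phi_\sigma(z)|^2\big)+o(t).
\end{align*}
Let $z\in X_t$. If $\Phi_\sigma(z)<c-\delta$, the first line is at most $c-\delta+o(t)$. Otherwise \eqref{gap} applies, and the second line is at most $c-t\delta/2+o(t)$. So, for small $t$, we have $\Phi_\sigma<c$ on the compact set $\eta_t(X_t)$, whose genus is at least $k$. This contradicts $c_k(\sigma)=c$.
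\end{proof}

It remains to check that at these critical points neither the cut-offs nor the truncation are active.

\begin{lemma}\label{lem:nopeak}
Let $z\in U$ satisfy $\nabla\Phi_\sigma(z)=0$ and $P_\sigma(z)<1$, and put $u:=v_M(z)$. Then $\Pi u=z$ and $\|u\|_\infty\le\Lambda^\alpha$. Moreover $u$ solves \eqref{nls} with nonlinearity $f+\sum_i\sigma_ig_{j_i}$, and its frequency satisfies $|\lambda+\Phi_\sigma(z)/\mu|\le2B$.
\end{lemma}

\begin{proof}
Let $\bar v:=\sum_m\omega_m(z)v_m(z)$. By \eqref{Phi} and Lemma \ref{lem:red}(iii), for every cube $Q$,
\[
0=A\ell^N(z_Q-\bar v_Q)+\sum_{m=2}^M(R_m-R_{m-1})\,\partial_{z_Q}\theta_m .
\]
Multiply by $z_Q$. Each $\theta_m$ is nonincreasing in $|z_Q|$, so $z_Q\partial_{z_Q}\theta_m\le0$. Together with \eqref{order}, this gives $z_Q(z_Q-\bar v_Q)\le0$. Therefore
\begin{equation}\label{dom}
|z_Q|\le|\bar v_Q|\qquad\text{for every }Q .
\end{equation}

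Suppose that $\theta_i(z)=1$, as is the case for $i=1$. Then $\omega_m(z)=0$ for $m<i$. Apply Jensen's inequality in \eqref{dsigma}, first to the weights $\omega_m$ and then on each cube. Using \eqref{dom}, we obtain
\[
-\partial_{\sigma_i}\Phi_\sigma(z)\ge\eps t_i^q\int_\Omega\Psi(\bar v/t_i)\,dx\ge\eps t_i^q\ell^N\sum_Q\Psi(\bar v_Q/t_i)\ge\eps t_i^q\ell^NS_i(z).
\]
Hence $S_i(z)/s_i\le P_\sigma(z)<1$, and so $\theta_{i+1}(z)=1$ if $i<M$. By induction, $S_i(z)<s_i$ for every $i\le M$.

These inequalities are strict, so $\Phi_\sigma=R_M$ near $z$. Thus $\nabla R_M(z)=0$, which means $\Pi u=z$. Equation \eqref{EL} then reduces to $\Delta u+h_M(x,u)=\lambda u$.

Since $S_M(z)<s_M=1$, we have $\|z\|_\infty<3t_M$. Lemma \ref{lem:red}(ii) gives $\|u\|_\infty\le3C_0t_M\le\Lambda^\alpha$, and therefore $\bar f(x,u)=f(x,u)$.

Finally, the equation gives $|\lambda\mu+\frac12\|\nabla u\|_2^2|\le B\mu$, and \eqref{red} gives $|\Phi_\sigma(z)-\frac12\|\nabla u\|_2^2|\le B\mu$.
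\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Set $b(\sigma):=\sum_{k\le K}D_k(\sigma)$ at the points of $(0,1)^M$ where all the $c_k$ are differentiable. Set $b:=+\infty$ elsewhere, which is a null set by Rademacher's theorem. Recall that $s_{i-1}/s_i=d^{1/M}$ and $t_i\ge C^{-1}\Lambda^\alpha$. Lemma \ref{lem:shift} yields
\[
\int b\,d\sigma\le\sum_{i=1}^M\frac{6\Lambda\mu\,d^{1/M}}{\eps t_i^q\ell^N}\le C\Lambda^{1+\frac N{2M}-\alpha q+\frac N2}=C\Lambda^{N/2-\kappa}.
\]

Let $b(\sigma)<+\infty$. Then $D_k(\sigma)<1$ for all $k\le K$ with at most $b(\sigma)$ exceptions. Group the indices according to the value of $c_k(\sigma)$ and apply Lemma \ref{lem:trick} to each group. For the nonexceptional $k$ we get distinct pairs $\pm z_k$ of critical points with $\Phi_\sigma(z_k)=c_k(\sigma)$ and $P_\sigma(z_k)<1$.

Lemma \ref{lem:nopeak} turns them into solutions $\pm u_k$, which are distinct because $\Pi u_k=z_k$. By Lemma \ref{lem:lev}, their frequencies satisfy $|\lambda_k+\nu_k|\le3B$.
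\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:weyl}]
At each $s$, at most one of the derivatives $g_j'(s)$ is nonzero, and it is bounded by $\|\psi'\|_\infty|s|^{p-2}$. Hence all the $f_\tau$ satisfy Assumption \ref{assA} with one and the same constant.

Fix $\alpha'\in(1/q,\alpha)$. For large $n\in\N$, apply Proposition \ref{prop:main} at scale $2^n$, with $\alpha'$ in place of $\alpha$, to the nonlinearity
\[
f+\sum_{j\notin\{j_1,\dots,j_M\}}\tau_jg_j ,
\]
and take $\sigma_i=\tau_{j_i}$. The levels $c_k$ depend continuously on finitely many coordinates of $\tau$. So the resulting function $b=b_n(\tau)$ is Borel on $[0,1]^\N$. By \eqref{bad} and Fubini's theorem,
\[
\int\sum_n2^{-nN/2}\,b_n(\tau)\,d\tau\le C\sum_n2^{-n\kappa}<+\infty .
\]
Hence $b_n(\tau)=o(2^{nN/2})$ for almost every $\tau$.

Fix such a $\tau$. Given a large $\Lambda$, choose $n$ with $2^{n-1}<\Lambda\le2^n$. Then $2^{n\alpha'}\le\Lambda^\alpha$, and the frequency error in \eqref{est} is $e:=C2^{n\alpha'(p-2)}=o(\Lambda)$. By \eqref{weyl} there are $(1-o(1))\,n_\Omega(\Lambda)$ indices $k$ with $e\le\nu_k\le\Lambda-e$, and only $o(n_\Omega(\Lambda))$ of them are exceptional. This proves \eqref{count}. A positive proportion of these indices have $\nu_k\ge\Lambda/2$, so there are solutions with frequencies tending to $-\infty$.
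\end{proof}

\section{Proof of Theorem \ref{THM:power}}\label{sec:power}

In this section $\Omega$ is smooth and connected, and $Y:=C^\beta(\overline\Omega)$ with $\beta$ as in Theorem \ref{THM:power}. Bounded solutions then belong to $C^1(\overline\Omega)$. We first absorb the perturbation of the nonlinearity into the coefficient.

\begin{lemma}\label{lem:dense}
For every $n\in\N$, the coefficients for which \eqref{power} has a bounded solution of mass $\mu$ with $\lambda<-n$ are dense in $Y$.
\end{lemma}

\begin{proof}
Let $q\downarrow\max\{1,p-2\}$ and $\alpha\uparrow1/(p-2)$. Then $\alpha(p-q)$ tends to $2/(p-2)$ if $p\ge3$, and to a number larger than $1$ if $p<3$. We can therefore fix $q,\alpha$ satisfying \eqref{qalpha} and
\[
\alpha(p-q)>\beta/2 .
\]

Given $a\in Y$, apply Proposition \ref{prop:main} to $f=a(x)|s|^{p-2}s$, and choose $\sigma$ with $b(\sigma)\le C\Lambda^{N/2-\kappa}$. For large $\Lambda$, by \eqref{weyl}, some nonexceptional index has $\nu_k\ge\Lambda/2$. We obtain a solution $u$ with $\|u\|_\infty\le\Lambda^\alpha$ and $-2\Lambda\le\lambda\le-\Lambda/4$. It solves \eqref{power} with coefficient $a+\vartheta(u)$, where
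\[
\vartheta(s):=\frac{\sum_i\sigma_ig_{j_i}(s)}{|s|^{p-2}s}.
\]
The function $\vartheta$ is smooth and vanishes for $|s|\le2^{j_1}$. By \eqref{bad},
\[
|\vartheta|\le C\Lambda^{-\alpha(p-q)},\qquad|\vartheta'|\le C\Lambda^{-\alpha(p-q)-\alpha}.
\]
The equation gives $\|\Delta u\|_\infty\le C\Lambda^{1+\alpha}$. On a smooth bounded domain, functions vanishing on the boundary satisfy $\|\nabla u\|_\infty^2\le C\|u\|_\infty\|\Delta u\|_\infty$ (see \cite[Lemma A.2]{BBH}). Hence $\|\nabla u\|_\infty\le C\Lambda^{\alpha+1/2}$. Interpolating between the $C^0$ and $C^1$ norms,
\[
\|\vartheta(u)\|_Y\le C\Lambda^{\beta/2-\alpha(p-q)}\to0\qquad\text{as }\Lambda\to+\infty .\qedhere
\]
\end{proof}

To pass from density to genericity we need solutions that persist when $a$ varies. Let $\mathcal G$ be the inverse of the Dirichlet operator $-\Delta$, which is compact on $C(\overline\Omega)$. Consider the $C^1$ map $\mathcal F:C(\overline\Omega)\times\R\times Y\to C(\overline\Omega)\times\R$ given by
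\[
\mathcal F(u,\lambda,a):=\Big(u-\mathcal G\big(a|u|^{p-2}u-\lambda u\big),\ \tfrac12\|u\|_2^2-\mu\Big),
\]
and let $\mathcal S:=\mathcal F^{-1}(0)$.

At a point of $\mathcal S$, the derivative $\mathcal L:=D_{(u,\lambda)}\mathcal F$ is a compact perturbation of the identity. Its kernel $\mathcal K$ consists of the pairs $(\phi,\xi)$, with $\phi\in H_0^1(\Omega)\cap C(\overline\Omega)$, such that
\begin{equation}\label{ker}
-\Delta\phi+\lambda\phi-(p-1)a|u|^{p-2}\phi+\xi u=0,\qquad\int_\Omega u\phi\,dx=0 .
\end{equation}
We call the point \emph{nondegenerate}, in the present section, if $\mathcal K=\{0\}$. The Sard--Smale theorem is not enough for our purpose, because a regular value may have no preimage. We use the mass constraint instead.

\begin{lemma}\label{lem:nondeg}
Nondegenerate points are dense in $\mathcal S$.
\end{lemma}

\begin{proof}
\emph{Step 1: structure of $\mathcal S$.} By unique continuation, $\{u\ne0\}$ is dense in $\Omega$. Hence $(\phi,\xi)\mapsto|u|^{p-2}u\phi$ is an isomorphism from $\mathcal K$ onto a subspace $\mathcal W\subset C(\overline\Omega)$. Through integration, we also regard $C(\overline\Omega)$ as a subspace of the dual of $Y$.

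For $(\phi,\xi)\in\mathcal K$ consider the linear functional
\[
(w,t)\mapsto-\int_\Omega w\,\Delta\phi\,dx+\xi t .
\]
By \eqref{ker} it vanishes on the range of $\mathcal L$. As $\mathcal L$ has index zero, these functionals form the whole annihilator of that range. On $D_a\mathcal F\,\dot a$ such a functional takes the value $-\int_\Omega\dot a\,|u|^{p-2}u\phi\,dx$, which vanishes for all $\dot a\in Y$ only if $(\phi,\xi)=0$.

So $D\mathcal F$ is onto, and it has a bounded right inverse because $\mathcal L$ is Fredholm. Consequently $\mathcal S$ is a $C^1$ Banach manifold. The projection $\pi:\mathcal S\to Y$ is a Fredholm map of index zero. The kernel of $d\pi$ is $\mathcal K$, and the annihilator of its range is $\mathcal W$.

\smallskip
\noindent\emph{Step 2: conclusion.} In a given nonempty open subset of $\mathcal S$, choose a point where $r:=\dim\mathcal K$ is least. By upper semicontinuity, $\dim\mathcal K=r$ near this point. Suppose that $r\ge1$.

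By the inverse function theorem there are a splitting $Y=Y_1\times\R^r$ and local $C^1$ coordinates $(y,t)\in Y_1\times\R^r$ on $\mathcal S$ in which $\pi(y,t)=(y,\zeta(y,t))$. The kernel of $d\pi$ has dimension $r$ at all nearby points, so $\partial_t\zeta\equiv0$ and $\zeta=\zeta(y)$.

Let $\Gamma$ be a small $r$-dimensional disc on which $y$ is constant. Its tangent spaces are the kernels $\mathcal K$. The range of $d\pi$ is constant along $\Gamma$, and hence so is $\mathcal W$. Consider the $C^1$ map
\[
\Gamma\ni(u,\lambda,a)\mapsto|u|^p\in C(\overline\Omega).
\]
At every point, its differential is an isomorphism onto the fixed space $\mathcal W$. Its image is therefore an open subset of a translate of $\mathcal W$, and contains a nontrivial segment.

On this segment $\varrho\mapsto\int_\Omega\varrho^{2/p}\,dx$ is constantly equal to $2\mu$. This is impossible, since the functional is strictly concave for $p>2$. Hence $r=0$.
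\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:power}]
Let $\mathcal O(\mu,n)$ be the set of $a\in Y$ for which \eqref{power} has a nondegenerate bounded solution of mass $\mu$ with $\lambda<-n$. It is open by the implicit function theorem, and dense by Lemmas \ref{lem:dense} and \ref{lem:nondeg}.

Let $\mathcal R$ be the intersection of the sets $\mathcal O(\mu',n)$, taken over $n\in\N$ and over all $\mu'>0$ that are rational or equal to $\mu$. Then $\mathcal R$ is residual, and every $a\in\mathcal R$ admits solutions of mass $\mu$ with frequencies tending to $-\infty$.

Nondegenerate solutions also persist when the mass varies. So, for $a\in\mathcal R$ and $n\in\N$, the set $\{\mu'>0:\ a\in\mathcal O(\mu',n)\}$ is open and contains all positive rationals. The intersection of these sets over $n$ is the required residual set of masses.
\end{proof}

\end{document}
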